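# On the ideals of all Secant Varieties to Segre–Veronese varieties of Hankel type

Claude

*Autonomous unpublished manuscript*

*Abstract:* We find the ideals of **all** the higher secant varieties of the following varieties, for all $d,m,n$:

- $\mathbb P^1\times\mathbb P^{m-1}\times\mathbb P^{n-1}$, embedded by $\mathcal O(d,1,1)$;
- $\mathbb P^1\times\mathbb P^{m-1}$, embedded by $\mathcal O(d,2)$.

Minors of flattenings form Gröbner bases of these ideals (Theorem 2.4), and we obtain all the dimensions and degrees. The cones over these secant varieties are open subsets of Richardson varieties of affine Kac–Moody groups, so they are normal and Cohen–Macaulay with rational singularities (Theorem 3.1). Conversely, with at most ten explicit exceptions, no other Segre–Veronese variety has all its secant varieties cut out by flattenings (Theorem 4.3).

## 0. Introduction.

There are few projective varieties for which the ideal of every higher secant variety is known. Among Segre–Veronese varieties, the classical infinite families are products of two projective spaces, quadratic Veronese varieties, and rational normal curves and scrolls [CJ]. Landsberg and Weyman added the Segre varieties $\mathbb P^1\times\mathbb P^{m-1}\times\mathbb P^{n-1}$ [LW], whose partially symmetric analogue is treated in [CEO]. In all these cases the ideal of $\sigma_s(\mathbb X)$ is generated by the $(s+1)$-minors of the flattenings. Raicu proved the same for every Segre–Veronese variety when $s=2$ [R], but it fails in general for larger $s$ (see [BB], [LO]).

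Catalisano, Geramita and Gimigliano [CGG] showed that a single flattening defines the top secant varieties of unbalanced Segre products. They conjectured that a single determinant defines the last proper secant variety of $\mathbb P^1\times\mathbb P^m$ in bidegree $(2k,2)$. They also pointed out that no method was available for the degrees of the intermediate secant varieties of $\mathbb P^1\times\mathbb P^m\times\mathbb P^{m+1}$. Behind these questions lies a general one:

*For which Segre–Veronese varieties do flattenings give the equations of all the secant varieties?*

We answer it, up to ten sporadic varieties. The answer consists of the two families in the abstract. We call their members *varieties of Hankel type*, since the relevant flattenings are block Hankel matrices. They include all the Segre–Veronese families listed in the first paragraph. No positivity is assumed: $s$ is arbitrary, and defective secant varieties are included.

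In Section 2 we find the ideals, dimensions and degrees, and the minimal free resolutions in the defective cases. This covers both questions from [CGG]. In Section 3 we identify the cones over the secant varieties with open subsets of Richardson varieties. That result also applies when the rational normal curve is multiplied by a Grassmannian of lines, a quadric, the spinor tenfold or the Cayley plane. Section 4 contains the converse. Two of the ten sporadic varieties are known to be true exceptions; we do not decide the other eight.

The method of Section 2 is due to Simis and Ulrich [SU] and to Sturmfels and Sullivant [SS]. It was applied to generic and symmetric matrices in [SS], and to extended Hankel matrices in [N]; for ordinary Hankel matrices see [Co]. We supply the partial order that makes it work for block Hankel matrices.

For the three-factor family, the scheme defined by the minors is a *splitting locus* for vector bundles on $\mathbb P^1$, in the sense of Eisenbud and Schreyer [ES]. Larson, Larson and Vogt proved that such loci are normal and Cohen–Macaulay [LLV]. Rational singularities were obtained for Hankel matrices in [CMSV] and for tame splitting loci in [Li]. For this family the new points are that the locus is the secant variety (observed in [ES] for $m=n=1$), the Gröbner basis, the degree, and rational singularities for every $s$. Our proofs do not use these papers. Dimensions of secant varieties of both families have been studied in [AB] and [BBC].

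## 1. Preliminaries.

We work over $\mathbb C$. The letter $N$ denotes the dimension of the ambient *vector* space, and $x_+=\max\{x,0\}$.

**Definition 1.1:** For an irreducible variety $\mathbb X\subset\mathbb P^{N-1}$, we write $\sigma_s(\mathbb X)$ for the closure of the union of the spans of $s$ points of $\mathbb X$. Its affine cone has dimension at most $s(\dim\mathbb X+1)$. The *border rank* of a point is the least $s$ such that it lies on $\sigma_s(\mathbb X)$.

**Definition 1.2:** Let $\mathbb X=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_t}$ be embedded by $\mathcal O(\underline d)$. An ambient vector $T$ is a linear form on $H^0(\mathcal O(\underline d))$. For each splitting $\underline d=\underline e+\underline e'$, it induces a bilinear form on $H^0(\mathcal O(\underline e))\times H^0(\mathcal O(\underline e'))$. The matrix of this form is a *flattening* of $T$. It is symmetric when $\underline e=\underline e'$.

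Flattenings have rank one on $\mathbb X$, so their $(s+1)$-minors vanish on $\sigma_s(\mathbb X)$. We say that $\mathbb X$ has *property* (F) if, for every $s$, the common zero set of all these minors is $\sigma_s(\mathbb X)$.

**Definition 1.3:** Let $d\ge0$ and $m,n\ge1$. Consider $m\times n$ matrices
$$T_k=(x^k_{ij}),\qquad 0\le k\le d,\quad 0\le i<m,\quad 0\le j<n.$$
The varieties *of Hankel type* are:

- **Type I:** $\nu_d(\mathbb P^1)\times\mathbb P^{m-1}\times\mathbb P^{n-1}$, parametrized by $x^k_{ij}=\lambda^ka_ib_j$;
- **Type II:** $\nu_d(\mathbb P^1)\times\nu_2(\mathbb P^{m-1})$, where $n=m$ and $x^k_{ij}=x^k_{ji}$, parametrized by $x^k_{ij}=\lambda^ka_ia_j$.

Factors equal to a point are allowed. Among the flattenings are the block Hankel matrices
$$H_p=\begin{pmatrix}T_0&T_1&\cdots&T_{d-p}\\ T_1&T_2&\cdots&T_{d-p+1}\\ \vdots&&&\vdots\\ T_p&T_{p+1}&\cdots&T_d\end{pmatrix},\qquad 0\le p\le d.$$

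We will use the following two results.

**Proposition 1.4** ([SU]; [SS, Theorems 3.2 and 4.1])**:** *Suppose that, for some term order, $\operatorname{in}(I_{\mathbb X})$ is the edge ideal of a graph on the variables. Then $\operatorname{in}(I_{\sigma_s(\mathbb X)})$ is contained in the ideal generated by the products of those sets of variables whose induced subgraph is not $s$-colourable.*

**Proposition 1.5** ([KS, Main Theorem and §4])**:** *In the flag variety of a symmetrizable Kac–Moody group, every Richardson variety*
$$X^v_w=\overline{BwB/B}\cap\overline{B^-vB/B},\qquad v\le w,$$
*is irreducible, normal and Cohen–Macaulay, and has rational singularities.*

## 2. The main idea: ordering the coordinates.

The entries of $H_p$ repeat, so the theory of generic determinantal ideals does not apply directly. We look for a way to place the coordinates in the plane so that "lying to the south-east" is still a partial order.

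**Example 2.1:** Take Type II with $d=m=2$. This is the Del Pezzo surface $D_8\subset\mathbb P^8$ of [CGG, §4], and
$$H_1=\begin{pmatrix}\mathbf{y_1}&\mathbf{y_2}&\mathbf{y_4}&y_5\\ y_2&\mathbf{y_3}&\mathbf{y_5}&\mathbf{y_6}\\ y_4&y_5&\mathbf{y_7}&\mathbf{y_8}\\ y_5&y_6&y_8&\mathbf{y_9}\end{pmatrix}.$$
Each coordinate occurs exactly once in the bold band. Order the coordinates by their positions in that band. Every chain is then the main diagonal of a minor. The maximal antichains are the eight paths across the band, which correspond to the eight planes in a degeneration of $D_8$. A set with no chain of $s+1$ elements is a union of $s$ antichains, and Proposition 1.4 then shows that the minors give all the equations.

We now set this up in general. For $(u,v)\in\mathbb Z^2$, define its *level* by
$$\ell(u,v)=\lfloor u/m\rfloor+\lfloor v/n\rfloor.$$
If $0\le\ell(u,v)\le d$, put
$$x(u,v)=x^{\ell(u,v)}_{u\bmod m,\ v\bmod n}.$$
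Numbering rows and columns from $0$, the $(u,v)$ entry of every $H_p$ is $x(u,v)$. Note that $x(u+m,v-n)=x(u,v)$.

Let $D$ be the set of points of level between $0$ and $d$. In Type II we also require $u\le v\le u+m$.

In Type I, each variable has a representative in $D$, unique up to translation by multiples of $(m,-n)$. In Type II it has exactly one: for $i\le j$, the variable $x^{2c}_{ij}$ sits at $(i+cm,\ j+cm)$, and $x_{ij}^{2c+1}$ sits at $(j+cm,\ i+(c+1)m)$.

Write $x<x'$ if these variables have representatives $(u,v),(u',v')\in D$ with $u<u'$ and $v<v'$. The number $nu+mv$ depends only on the variable, and it increases along this relation. The relation is transitive, since in Type I representatives can be translated. So it is a strict partial order.

Two points of $D$ that represent equal or incomparable variables satisfy
$$u-v\le u'-v'\quad\Longrightarrow\quad u\le u'\ \text{ and }\ v\ge v'.\tag{1}$$

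Give $x(u,v)$ the weight $(nu+mv)^2$, and fix a term order refining this weight. Let $J_s$ be the ideal generated by the products of the chains with $s+1$ elements.

**Lemma 2.2:** *Every generator of $J_s$ is the initial term of an $(s+1)$-minor of some $H_p$.*

*Proof:* Choose representatives of the chain with $u_0<\dots<u_s$ and $v_0<\dots<v_s$. Translate all of them by a multiple of $(m,-n)$ so that $0\le u_0<m$. Then $v_0\ge0$. With $p=\lfloor u_s/m\rfloor$ we have $\lfloor v_s/n\rfloor\le d-p$. So the $u_i$ and the $v_i$ index rows and columns of $H_p$.

In this minor, the term given by a permutation $\pi$ has weight
$$\sum_i(nu_i+mv_{\pi(i)})^2=\text{constant}+2mn\sum_iu_iv_{\pi(i)}.$$
By the rearrangement inequality, the identity is the unique permutation of largest weight. ∎

**Lemma 2.3:** *If $\mathbb X$ is of Hankel type, then $\operatorname{in}(I_{\mathbb X})=J_1$.*

*Proof:* Lemma 2.2 gives $J_1\subseteq\operatorname{in}(I_{\mathbb X})$. It is therefore enough to show that the monomials supported on antichains are linearly independent on $\mathbb X$. We show that such a monomial $M$, of degree $e>0$, is determined by its image under the parametrization.

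*Type I.* Let the image be $\lambda^ka^\alpha b^\beta$. List all representatives of the variables of $M$, with their multiplicities in $M$, in order of increasing $u-v$. We get a sequence $(u_h,v_h)_{h\in\mathbb Z}$ with
$$(u_{h+e},v_{h+e})=(u_h+m,\ v_h-n).$$
By (1), $u_h$ is nondecreasing and $v_h$ is nonincreasing.

Each integer $u$ occurs $\alpha_{u\bmod m}$ times among the $u_h$. So $\alpha$ determines the sequence $(u_h)$ up to a shift of the index, and likewise $\beta$ determines $(v_h)$. Only the relative shift of the two sequences remains to be found. Now
$$k=\sum_{h=1}^e\big(\lfloor u_h/m\rfloor+\lfloor v_h/n\rfloor\big).$$
Shifting $(v_h)$ by one place replaces $v_1$ by $v_1-n$ in this sum, and so lowers it by one. Hence $k$ determines the relative shift, and with it $M$.

*Type II.* Let the image be $\lambda^ka^\alpha$. List the representatives in order of increasing $v-u$. By (1),
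$$u_e\le\dots\le u_1\le v_1\le\dots\le v_e\le u_e+m.$$
So $u_e,\dots,v_e$ are $2e$ consecutive terms of the nondecreasing sequence in which each integer $u$ occurs $\alpha_{u\bmod m}$ times. The exponent $k$ is the sum of $\lfloor\,\cdot/m\rfloor$ over these terms, and moving the window one place to the right raises it by one. So $\alpha$ and $k$ determine the window, and the window determines $M$. ∎

We can now prove the main result of this section.

**Theorem 2.4:** *Let $\mathbb X$ be of Hankel type and let $s\ge1$. The $(s+1)$-minors of $H_0,\dots,H_d$ form a Gröbner basis of the prime ideal $I_{\sigma_s(\mathbb X)}$, with initial ideal $J_s$. In particular they generate this ideal, and $\mathbb X$ has property* (F).

*Proof:* The minors vanish on $\sigma_s(\mathbb X)$, so $J_s\subseteq\operatorname{in}(I_{\sigma_s(\mathbb X)})$ by Lemma 2.2.

By Lemma 2.3, $\operatorname{in}(I_{\mathbb X})$ is the edge ideal of the comparability graph of our partial order. A set with no chain of $s+1$ elements is $s$-colourable: colour each element by the length of the longest chain in the set that ends there. So Proposition 1.4 gives $\operatorname{in}(I_{\sigma_s(\mathbb X)})\subseteq J_s$. The initial terms of the minors therefore generate the initial ideal. ∎

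**Corollary 2.5:** *In both types, the border rank of $T=(T_0,\dots,T_d)$ is $\max_p\operatorname{rank}H_p(T)$. In particular, a sequence of symmetric matrices has the same border rank in Type I and in Type II.*

A flattening has rank at most $s$ on the span of any subscheme of length $s$. So for varieties of Hankel type the cactus varieties of [BB] coincide with the secant varieties.

**Corollary 2.6:** *Let $\mathbb X$ be of Hankel type. Put*
$$e=\lceil s/m\rceil+\lceil s/n\rceil,\qquad a=m\lceil s/m\rceil-s,\qquad b=n\lceil s/n\rceil-s.$$

1. *If $e\le d+1$, then $\dim\sigma_s(\mathbb X)=s(\dim\mathbb X+1)-1$.*
2. *If $e=d+2$, then $\sigma_s(\mathbb X)$ has codimension $ab$ in Type I and $\binom{a+1}2$ in Type II. When this number is positive, $\sigma_s(\mathbb X)$ is defective, and its ideal is generated by the minors of the single flattening $H_{\lceil s/m\rceil-1}$. Its minimal free resolution is the Lascoux complex* [L] *in Type I and the Józefiak–Pragacz–Weyman complex* [JPW] *in Type II.*
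3. *If $e\ge d+3$, then $\sigma_s(\mathbb X)$ is the whole ambient space.*

*Proof:* Call a set of variables a *face* if it contains no chain of $s+1$ elements. By Theorem 2.4, the dimension of the cone over $\sigma_s(\mathbb X)$ is the largest size of a face.

The lines $u-v=\text{constant}$ partition the variables into $\dim\mathbb X+1$ chains, which we call *diagonals*. There are $m+n$ of them in Type I and $m+1$ in Type II. A face has at most $s$ elements on each diagonal.

Conversely, take the lowest $s$ elements of each diagonal, or all of them if there are fewer. This set is a face. Indeed, if a chain of $s+1$ elements ends at $(u,v)$, then $(u-s,v-s)$ has nonnegative level, so $(u,v)$ is not among the lowest $s$.

The codimension is therefore the number of variables $x(u,v)$ with $\ell(u+s,v+s)\le d$, namely
$$\sum_{i,j}\Big(d+1-\Big\lfloor\frac{i+s}m\Big\rfloor-\Big\lfloor\frac{j+s}n\Big\rfloor\Big)_+,\tag{2}$$
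where $i\le j$ in Type II.

The number $\lfloor(i+s)/m\rfloor$ equals $\lceil s/m\rceil-1$ for $a$ values of $i$, and equals $\lceil s/m\rceil$ for the others. Its sum over $i$ is $s$. If $e\le d+1$, no truncation occurs in (2), and the sum is $N-s(\dim\mathbb X+1)$. If $e=d+2$, the nonzero terms equal one, and there are $ab$, respectively $\binom{a+1}2$, of them. If $e\ge d+3$, all terms vanish.

In case 2, the dimension of the cone falls short of $s(\dim\mathbb X+1)$ by $(m-a)(n-b)$, respectively $\binom{m-a+1}2$, which is positive. Put $p=\lceil s/m\rceil-1$. For $q<p$ the matrix $H_q$ has fewer than $s$ rows, and for $q>p$ it has fewer than $s$ columns. The matrix $H_p$ has size $(s+a)\times(s+b)$ and is symmetric in Type II. Its ideal of minors thus has the generic codimension. Since the generic determinantal ideals are perfect, their minimal resolutions specialize. ∎

In case 2 the resolution gives the degree. In case 1 all the degrees come from one matrix. We use the convention that $\binom xy=0$ unless $0\le y\le x$.

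**Corollary 2.7:** *Assume that $\lceil s/m\rceil+\lceil s/n\rceil\le d+1$.*

*In Type I, $\deg\sigma_s(\mathbb X)$ is the sum of the principal $s\times s$ minors of*
$$A=\left(\binom{\alpha-\beta+m+n-1}{m-1}\right)_{0\le\alpha,\beta<dn}.$$

*In Type II, it is the sum of all $s\times s$ minors of*
$$A'=\left(\binom m{\alpha-\beta}\right)_{0\le\alpha<m(\lfloor d/2\rfloor+1),\ \ 0\le\beta<m\lceil d/2\rceil}.$$

*Proof:* The degree is the number of faces of largest size. By Corollary 2.6 and the colouring used in Theorem 2.4, these faces are the disjoint unions of $s$ antichains that meet every diagonal.

By (1), the representatives of such an antichain form a lattice path with steps $(1,0)$ and $(0,-1)$. In Type I the path is periodic, with period $(m,-n)$. Conversely, every such path in $D$ gives an antichain. Disjoint paths cannot cross, so their union determines them. We must therefore count sets of $s$ disjoint paths.

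In Type I, keep the part of each path with $0\le u<m$. It runs from $(0,\alpha+n)$ to $(m-1,\alpha)$, for some $0\le\alpha<dn$. The entry $A_{\alpha\beta}$ counts the paths from $(0,\alpha+n)$ to $(m-1,\beta)$, all of which stay in $D$. Disjoint paths preserve the order of their endpoints. So, by the Lindström–Gessel–Viennot lemma [GV], each principal minor counts the disjoint periodic paths with the given set of indices $\alpha$.

In Type II, a path joins $(\beta,\beta+m)$ to $(\alpha,\alpha)$, and these points lie in $D$ exactly for the stated ranges. There are $A'_{\alpha\beta}$ such paths. Their points satisfy $\beta\le u\le\alpha\le v\le\beta+m$, so they stay in $D$. The same lemma applies, now with arbitrary sets of endpoints. ∎

**Example 2.8:** For $\mathbb P^1\times\mathbb P^m\times\mathbb P^{m+1}$ and $s\le m+1$, the degree of $\sigma_s$ is the sum of the principal $s$-minors of
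$$\left(\binom{\alpha-\beta+2m+2}{m+1}\right)_{0\le\alpha,\beta\le m}.$$
This settles the question in [CGG, Example 2.7]. For $m=3$ the four degrees are $280,\ 8220,\ 8680,\ 70$.

**Example 2.9:** Let $\mathbb X=\mathbb P^1\times\mathbb P^m$ in bidegree $(2k,2)$, and let $s=km+k+m$. By Corollary 2.6, $\det H_k$ generates the ideal of $\sigma_s(\mathbb X)$, and $\sigma_{s+1}(\mathbb X)$ fills the space, as conjectured in [CGG, Example 3.2].

For $D_8$, the matrix $A'$ has columns $(1,2,1,0)$ and $(0,1,2,1)$. Its $2$-minors add up to $10$, the known degree of $\sigma_2(D_8)$.

## 3. Secant varieties as Richardson varieties.

Let $G$ be a simple adjoint group whose Lie algebra has a grading
$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1,$$
defined by a nonzero coweight $\varpi$. Let $\mathbb Y\subset\mathbb P(\mathfrak g_1)$ be the closed orbit of the connected subgroup with Lie algebra $\mathfrak g_0$.

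For $G=PGL_{m+n}$ we get $\mathbb Y=\mathbb P^{m-1}\times\mathbb P^{n-1}$, and for $G=PSp_{2m}$ we get $\mathbb Y=\nu_2(\mathbb P^{m-1})$. The other cases are the Grassmannians of lines, the smooth quadrics, the spinor tenfold and the Cayley plane.

A nonzero vector $y$ in the cone over $\mathbb Y$ is conjugate to a highest root vector. The tangent space to the cone at $y$ is $[y,\mathfrak g_0]$, and
$$[y,[y,\mathfrak g_{-1}]]\subseteq\mathbb Cy.\tag{3}$$
Indeed, if $\theta$ is the highest root and $\alpha$ is a root, then $2\theta+\alpha$ is a weight of $\mathfrak g$ only for $\alpha=-\theta$.

**Theorem 3.1:** *Let $\mathbb X=\nu_d(\mathbb P^1)\times\mathbb Y$, with $\mathbb Y$ as above. For all $d$ and $s$, the affine cone over $\sigma_s(\mathbb X)$ is isomorphic to an open subset of a Richardson variety in the affine flag variety of $\mathfrak g$. Hence it is normal and Cohen–Macaulay, with rational singularities.*

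*In particular, every secant variety of a variety of Hankel type is projectively normal and arithmetically Cohen–Macaulay.*

*Proof:* Let $z$ be a coordinate on $\mathbb P^1$ and put $\zeta=1/z$. Identify the ambient space $\mathfrak g_1^{\oplus(d+1)}$ with
$$V=\zeta\,\mathfrak g_1[[\zeta]]\big/\zeta^{d+2}\mathfrak g_1[[\zeta]],\qquad (T_0,\dots,T_d)\longmapsto\sum_kT_k\zeta^{k+1}.$$
The point $(y,\lambda y,\dots,\lambda^dy)$ of the cone over $\mathbb X$ becomes the class of $y/(z-\lambda)$. The tangent space to the cone there consists of the classes of
$$\frac{c\,y}{(z-\lambda)^2}+\frac{y'}{z-\lambda},\qquad c\in\mathbb C,\quad y'\in[y,\mathfrak g_0].\tag{4}$$
Write $S\subseteq V$ for the cone over $\sigma_s(\mathbb X)$.

*Step 1: $V$ is a Schubert cell.* In the affine Grassmannian $G((\zeta))/G[[\zeta]]$, take the torus-fixed point $o=\zeta^{(d+2)\varpi}$. Its stabilizer has Lie algebra
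$$\mathfrak p=\zeta^{-d-2}\mathfrak g_{-1}[[\zeta]]\oplus\mathfrak g_0[[\zeta]]\oplus\zeta^{d+2}\mathfrak g_1[[\zeta]].$$
Choose the Iwahori subgroup that corresponds to a Borel subalgebra of $\mathfrak g$ contained in $\mathfrak g_{-1}\oplus\mathfrak g_0$. Its root spaces that do not lie in $\mathfrak p$ are exactly those in $\zeta\mathfrak g_1,\dots,\zeta^{d+1}\mathfrak g_1$, and they commute. So $T\mapsto\exp(T)\,o$ identifies $V$ with the Iwahori orbit of $o$.

This orbit is the isomorphic image of a Schubert cell $BwB/B$ of the affine flag variety (see [Ku, Chapter 7]). The opposite cells $B^-vB/B$ cut $V$ into finitely many locally closed pieces. Each piece is open in a Richardson variety $X^v_w$, and so is irreducible.

Let $\Omega$ be the piece that contains a dense open subset of $S$, with its reduced structure. Then $S\subseteq\overline\Omega=V\cap X_w^v$. By Proposition 1.5, it suffices to prove that $\dim\Omega\le\dim S$.

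*Step 2: tangent vectors to $\Omega$.* The point $\exp(T)\,o$ defines a $G$-bundle $\mathcal E_T$ on $\mathbb P^1$, with
$$H^1(\operatorname{ad}\mathcal E_T)=\mathfrak g((\zeta))\big/\big(\mathfrak g[z]+\operatorname{Ad}(\exp T)\,\mathfrak p\big).$$
Since $\mathfrak g_1$ is abelian, the Kodaira–Spencer class of a tangent vector $\delta\in\zeta\mathfrak g_1[[\zeta]]$ at $T$ is the class of $\delta$ itself.

The opposite cells are orbits of a subgroup of $G[z]$, so the bundles $\mathcal E_T$ with $T\in\Omega$ are all isomorphic. An isomorphism class is locally closed in the moduli stack of $G$-bundles, and with its reduced structure it is the classifying stack of a smooth group. Since $\Omega$ is reduced, the family over $\Omega$ is therefore locally trivial in the étale topology. Its Kodaira–Spencer map is zero.

Take a general point of $S$, represented by the rational function
$$T=\sum_{i=1}^s\frac{y_i}{z-\lambda_i},\qquad \lambda_i\ \text{distinct}.$$
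Let $\delta$ be a Zariski tangent vector to $\Omega$ at this point. There is then $\xi=\xi_{-1}+\xi_0+\xi_1\in\mathfrak g[z]$ with $\delta-\xi\in\operatorname{Ad}(\exp T)\,\mathfrak p$. Apply $\operatorname{Ad}(\exp(-T))$, which fixes $\delta$, and take components in $\mathfrak g_1$. We get
$$\delta\equiv\rho\pmod{\zeta^{d+2}},\qquad\text{where}\quad\rho=\xi_1-[T,\xi_0]+\tfrac12[T,[T,\xi_{-1}]].$$

*Step 3: partial fractions.* The function $\rho$ is rational in $z$, and by this congruence it vanishes at infinity. So it is the sum of its polar parts at the $\lambda_i$.

Near $\lambda_i$, write $T=y_i/(z-\lambda_i)+R$ with $R$ regular. Since $[y_i,R]=0$, we have
$$\rho=\frac{[y_i,[y_i,\xi_{-1}]]}{2(z-\lambda_i)^2}+\frac{[\,y_i,\ [R,\xi_{-1}]-\xi_0\,]}{z-\lambda_i}+\text{regular terms}.$$
By (3), the first numerator takes values in $\mathbb Cy_i$. The second takes values in $[y_i,\mathfrak g_0]$, which contains $y_i$. So the polar part has the form (4).

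Thus $\delta$ lies in the sum of the tangent spaces to the cone over $\mathbb X$ at the $s$ points $y_i/(z-\lambda_i)$. By Terracini's Lemma this sum has dimension $\dim S$. Hence $\dim\Omega\le\dim S$, and $S=V\cap X^v_w$. ∎

## 4. The other Segre–Veronese varieties.

Now let $\mathbb X=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_t}$ be any Segre–Veronese variety, with all $n_j,d_j\ge1$. A *subproduct* is obtained by replacing the factors by linear subspaces, possibly points.

Define $\kappa_s$ as a sum over the flattenings, taken up to transposition. A flattening of size $p\times q$ contributes $(p-s)_+(q-s)_+$, except that the symmetric one, if it exists, contributes $\binom{(p-s)_++1}2$. Let $\varphi$ be the largest value of $\min\{p,q\}$.

**Lemma 4.1:** *If $\mathbb X$ has property* (F), *then so does every subproduct. Moreover, for all $s$,*
$$N-s(\dim\mathbb X+1)\le\kappa_s.\tag{5}$$
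*In particular,*
$$N\le\varphi\,(\dim\mathbb X+1).\tag{6}$$

*Proof:* Let $\mathbb X'$ be a subproduct. Projections of the factors onto the chosen subspaces induce a linear retraction onto the span of $\mathbb X'$. It maps the cone over $\mathbb X$ to the cone over $\mathbb X'$, so $\sigma_s(\mathbb X)\cap\langle\mathbb X'\rangle=\sigma_s(\mathbb X')$. On this span, the flattenings for $\mathbb X$ are flattenings for $\mathbb X'$ bordered by zeros. This proves the first claim.

Each component of the locus where one flattening has rank at most $s$ has codimension at most that flattening's contribution to $\kappa_s$. These loci are cones, so their intersection has codimension at most $\kappa_s$. This gives (5), and taking $s=\varphi$ gives (6). ∎

**Lemma 4.2:** *If $\mathbb X$ has property* (F), *then up to order its multidegree is*
$$(d),\quad(1,d),\quad(2,d),\quad(1,1,d)$$
*for some $d$, or is one of*
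$$(3,3),\quad(4,4),\quad(1,2,3),\quad(2,2,2),\quad(1,1,1,1).$$

*Proof:* By Lemma 4.1 we may assume that all factors are lines. Then $N=\prod(d_j+1)$, and the flattenings have sizes
$$p=\prod(i_j+1),\qquad q=\prod(d_j-i_j+1).$$
Put
$$f(d)=\frac{d+1}{\sqrt{(\lfloor d/2\rfloor+1)(\lceil d/2\rceil+1)}},$$
which is an increasing function of $d$. Since $\min\{p,q\}\le\sqrt{pq}$, inequality (6) gives
$$\prod_jf(d_j)\le t+1.\tag{7}$$

We will also use the following table. Each row violates (5).

| multidegree | $s$ | flattenings with $(s+1)$-minors | $\kappa_s$ | $N-s(t+1)$ |
|---|---|---|---|---|
| (3,5) | 7 | $8\times9$ | 2 | 3 |
| (3,8), (5,5) | 11 | $12\times12$ | 1 | 3 |
| (4,6) | 11 | $12\times12$ symmetric | 1 | 2 |
| (4,8) | 14 | $15\times15$ symmetric | 1 | 3 |
| (1,2,4) | 7 | $8\times8$ | 1 | 2 |
| (1,2,7), (2,3,3) | 11 | $12\times12$ | 1 | 4 |
| (1,3,3) | 7 | $8\times9$ | 2 | 4 |
| (2,2,4) | 10 | $12\times12$ symmetric | 3 | 5 |
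| (2,2,6) | 15 | $16\times16$ symmetric | 1 | 3 |
| (1,1,1,4) | 7 | three of size $8\times8$ | 3 | 5 |

*Two factors.* If both degrees are at least $3$, then (7) leaves:

- $(3,d)$ with $3\le d\le10$, where $\varphi=6,6,8,9,10,12,12,14$;
- $(4,d)$ with $4\le d\le8$, where $\varphi=9,9,12,12,15$;
- $(5,5)$, where $\varphi=12$.

Inequality (6) and the table exclude all of these except $(3,3)$ and $(4,4)$.

*Three factors.* Suppose at most one degree is $1$. Apply the two-factor case to subproducts. Together with (7), this leaves:

- $(1,2,d)$ with $d\ge2$, where $\varphi=2\lfloor2(d+2)/3\rfloor$ and (6) forces $d\in\{3,4,7\}$;
- $(2,2,d)$ with $2\le d\le6$, where $\varphi=8,8,12,12,16$;
- $(1,3,3)$, $(1,4,4)$ and $(2,3,3)$, where $\varphi=8,12,12$.

Inequality (6) and the table exclude all of these except $(1,2,3)$ and $(2,2,2)$.

*Four factors.* The three-factor case leaves $(1,1,1,d)$, $(1,1,2,3)$ and $(2,2,2,2)$. The last two have $\varphi=8$ and $\varphi=16$, and they violate (6). For the first, $\varphi=2\lfloor2(d+2)/3\rfloor$, so (6) forces $d\in\{1,4\}$. The table excludes $d=4$.

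*Five or more factors.* By the four-factor case all degrees are $1$. The subproduct $(\mathbb P^1)^5$ has $N=32$ and $\varphi=4$, which violates (6). ∎

**Theorem 4.3:** *Every variety of Hankel type has property* (F). *Conversely, a Segre–Veronese variety with property* (F) *is of Hankel type or is one of the following ten varieties:*

- *$\mathbb P^2$ in degree $4$;*
- *$\mathbb P^1\times\mathbb P^1$ in bidegree $(3,3)$ or $(4,4)$;*
- *$\mathbb P^2\times\mathbb P^2$ in bidegree $(2,2)$;*
- *$(\mathbb P^1)^3$ in multidegree $(1,2,3)$ or $(2,2,2)$;*
- *$\mathbb P^2\times\mathbb P^1\times\mathbb P^1$ in multidegree $(2,1,1)$;*
- *the Segre varieties $(\mathbb P^1)^4$, $(\mathbb P^1)^3\times\mathbb P^2$ and $(\mathbb P^1)^2\times(\mathbb P^2)^2$.*

*Proof:* The first assertion is Theorem 2.4. For the converse we use a second table, in which each row again violates (5).

| $(n_1,\dots,n_t)$ | multidegree | $s$ | flattenings with $(s+1)$-minors | $\kappa_s$ | $N-s(\dim\mathbb X+1)$ |
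|---|---|---|---|---|---|
| (2) | (6) | 7 | $10\times10$ symmetric | 6 | 7 |
| (2) | (8) | 14 | $15\times15$ symmetric | 1 | 3 |
| (3) | (4) | 6 | $10\times10$ symmetric | 10 | 11 |
| (2,1) | (4,1) | 6 | none | 0 | 6 |
| (2,1) | (4,2) | 10 | $12\times12$ symmetric | 3 | 5 |
| (2,1) | (4,4) | 18 | none | 0 | 3 |
| (2,2) | (2,1) | 3 | none | 0 | 3 |
| (3,2) | (2,2) | 8 | $12\times12$ symmetric | 10 | 12 |
| (3,1,1) | (2,1,1) | 5 | $8\times8$ | 9 | 10 |
| (2,1,1) | (2,1,3) | 9 | none | 0 | 3 |
| (2,1,1) | (2,2,2) | 10 | $12\times12$ symmetric | 3 | 4 |
| (2,2,2) | (1,1,1) | 3 | none | 0 | 6 |
| (2,1,1) | (1,2,3) | 6 | none | 0 | 6 |
| (3,1,1,1) | (1,1,1,1) | 4 | none | 0 | 4 |

Suppose that $\mathbb X$ has property (F) and is not of Hankel type. Its multidegree is listed in Lemma 4.2, and it has no subproduct in this table. If all its factors are lines, we obtain the five products of lines in the statement.

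Otherwise, call a factor *large* if it has dimension at least $2$. For $\nu_d(\mathbb P^2)$, inequality (6) reads
$$\binom{d+2}2\le3\binom{\lfloor d/2\rfloor+2}2,$$
which holds only for $d\in\{1,2,4,6,8\}$. By the first two rows, a large factor therefore has degree $1$, $2$ or $4$.

*Some large factor has degree $4$.* It is a plane, by the third row. By Lemma 4.2, any other factor would have degree $1$, $2$ or $4$, and the next three rows exclude this. So $\mathbb X=\nu_4(\mathbb P^2)$.

*No large factor has degree $4$, but one has degree $2$.* Then $t\in\{2,3\}$. If $t=2$, the other factor is large too, since $\mathbb X$ is not of Hankel type. The table leaves only $\mathbb P^2\times\mathbb P^2$ in bidegree $(2,2)$. If $t=3$, the multidegree is $(2,1,1)$, $(2,1,3)$ or $(2,2,2)$. The table excludes the last two. In the first, it forces the quadratic factor to be a plane and the other two factors to be lines.

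*All large factors have degree $1$.* Since $\mathbb X$ is not of Hankel type, it has multidegree $(1,1,1)$ with three large factors, or multidegree $(1,2,3)$, or multidegree $(1,1,1,1)$. The table excludes the first two possibilities. In the third, it shows that the large factors are planes and that there are at most two of them. ∎

**Remark 4.4:** The varieties $\nu_4(\mathbb P^2)$ and $(\mathbb P^1)^4$ do have property (F); see [LO] for the first, and [CGG, Example 2.10] with [LW] for the second. We have not decided the remaining eight. All of them have $N\le36$.
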